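\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{notation}{\medskip \noindent{\bf Notation. }}{}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\X{{\mathcal X}}
\newcommand\jx{\langle x\rangle}

\begin{document}

\title[Local existence and scattering for NLS]{A short proof of local existence
and scattering for non-vanishing solutions of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of two theorems of Cazenave and Naumkin on
the equation
\begin{equation*}
iu_t+\Delta u+\lambda|u|^\alpha u=0
\end{equation*}
on $\R^N$ with $\lambda\in\C$: local existence for a class of non-vanishing data
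when $\alpha>0$, and global existence and scattering for the same data multiplied
by a large quadratic phase when $\alpha>\frac2N$. A homogeneity identity replaces
the nonlinear estimates, and both theorems follow from one ordinary differential
equation in a Banach space.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

This note concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
iu_t+\Delta u+\lambda F(u)=0\\ u(0)=u_0
\end{cases}
\end{equation}
on $\R^N$, with $F(z)=|z|^\alpha z$, $\alpha>0$ and $\lambda\in\C$. We study it in
the integral form
\begin{equation}\label{Duh}
u(t)=e^{it\Delta}u_0+i\lambda\int_0^te^{i(t-s)\Delta}F(u(s))\,ds .
\end{equation}

The classical local theories in $L^2$, $H^1$ and $H^2$ (see \cite{Ts,GV,Ka}) impose
an upper bound on $\alpha$ when $N$ is large. To work in $H^s$ with $s>\frac N2$
one has to differentiate $F$ many times, and the singularity of $F$ at $0$ then
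imposes, in general, a lower bound on $\alpha$. The scattering problem meets a
similar obstacle. Scattering is not expected for $\alpha\le\frac2N$
(see \cite{Ba}), while in high dimensions the results of \cite{CW,GOV,NO} do not
reach the powers just above $\frac2N$.

Cazenave and Naumkin \cite{CN} overcame both difficulties by constructing solutions
that stay above a multiple of $\jx^{-n}$, where $\jx=(1+|x|^2)^{1/2}$. Their method
has since been applied to modified scattering \cite{CN2}, to derivative and Hartree
nonlinearities \cite{LPS,ARR}, and, in dimension one, to sums of powers
\cite{RRR,RAWR}.

Our purpose is to prove the two main theorems of \cite{CN}, with unchanged
hypotheses and conclusions, by a much shorter argument. The setting is as follows.
Given $\alpha>0$, let $k,m,n,J$ be integers with
\begin{equation}\label{par}
k>\frac N2,\quad n>\max\Bigl\{\frac N2+1,\frac N{2\alpha}\Bigr\},\quad
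2m\ge k+n+1,\quad J=2m+2+k+n ,
\end{equation}
and set $\Sigma=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$. The Banach space introduced in
\cite{CN} is
\begin{equation}\label{defX}
\begin{split}
\X=\{u\in H^J(\R^N);\ &\jx^nD^\beta u\in L^\infty\text{ for }|\beta|\le2m,\\
&\jx^{\min\{n,J-|\beta|\}}D^\beta u\in L^2\text{ for }2m<|\beta|\le J\},
\end{split}
\end{equation}
with the topology given by these weighted norms.

\begin{rem}\label{remX}
We record two elementary facts about $\X$.
\begin{enumerate}[{\rm (i)}]
\item For an integer $\ell\ge0$, the weight $\jx^\ell$ is comparable to
$\sum_{|\gamma|\le\ell}|x^\gamma|$. We may therefore use the norm
\begin{equation}\label{norm}
\|u\|_\X=\sum_{(\gamma,\beta)\in\Lambda}\|x^\gamma D^\beta u\|_{L^{q(\beta)}},
\end{equation}
where
\begin{equation*}
\Lambda=\{(\gamma,\beta);\ |\gamma|\le n,\ |\gamma|+|\beta|\le J\},\qquad
q(\beta)=\begin{cases}\infty&\text{if }|\beta|\le2m\\ 2&\text{if }|\beta|>2m.\end{cases}
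\end{equation*}
\item Since $\jx^{1-n}\in L^2$, any function for which \eqref{norm} is finite lies
in $H^J$, hence in $\X$; and $\X\hookrightarrow\Sigma\cap L^\infty$.
\end{enumerate}
\end{rem}

The results to be proved are Theorems~1.2 and~1.3 of \cite{CN}.

\begin{thm}\label{thmL}
Let $\alpha>0$, $\lambda\in\C$, and let $\X$ be as in \eqref{par}--\eqref{defX}.
For each $u_0\in\X$ with
\begin{equation}\label{low}
\inf_{x\in\R^N}\jx^n|u_0(x)|>0
\end{equation}
there is $T>0$ such that \eqref{Duh} has exactly one solution in $C([-T,T],\X)$.
\end{thm}

\begin{thm}\label{thmG}
Let $\alpha>\frac2N$, $\lambda\in\C$, and let $\X$ be as in
\eqref{par}--\eqref{defX}. Let $v_0\in\X$ satisfy \eqref{low}. For all sufficiently
large $b>0$, equation \eqref{Duh} with $u_0=e^{i\frac{b|x|^2}4}v_0$ has exactly one
solution $u$ in $C([0,\infty),\Sigma)\cap L^\infty((0,\infty)\times\R^N)$.
Furthermore, $e^{-it\Delta}u(t)$ has a limit $u^+$ in $\Sigma$ as $t\to\infty$, and
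$(1+t)^{\frac N2}\|u(t)\|_{L^\infty}$ is bounded on $[0,\infty)$.
\end{thm}

\begin{rem}
Let us add two comments.
\begin{enumerate}[{\rm (i)}]
\item Both statements are special cases of Theorem~\ref{thmU} below. That theorem
also gives local existence for $u_0=e^{i\frac{b|x|^2}4}v_0$ with any real $b$, and
the rate $O(t^{1-\frac{N\alpha}2})$ for the convergence to $u^+$.
\item The proofs use no result of \cite{CN}. The tools are the basic formulas for
$e^{it\Delta}$, the embedding $H^k\hookrightarrow C\cap L^\infty$, the contraction
principle and Gronwall's lemma.
\end{enumerate}
\end{rem}

We keep from \cite{CN} the space $\X$ and the idea of avoiding the zero of $F$. The
main simplification concerns the nonlinearity. In \cite[Section~3]{CN} the
derivatives of $(u\overline u)^{\alpha/2}u$ are expanded, the negative powers of
$|u|$ are estimated against the weights in three ranges of the order of
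differentiation, and the analysis is then repeated for differences. Later accounts
\cite{CN2,RAWR} work with the same expansion. We use only that $F$ is smooth off
the origin and homogeneous. With $\rho=\jx^n$, its real differentials satisfy
\begin{equation}\label{hom}
F^{(p)}(u)[h_1,\dots,h_p]
=F^{(p)}(\rho u)[\rho h_1,\dots,\rho h_{p-1},\rho^{-\alpha}h_p].
\end{equation}
This identity puts each weight where the norm of $\X$ needs it, and it evaluates
$F^{(p)}$ on a fixed compact annulus. One reads off from it that $F$ is Lipschitz
in $\X$ near the initial value, with no difference to compute.

In the linear part, the monomial weights in \eqref{norm} can be commuted with the
group exactly. This settles the high derivatives, and the low ones follow by
descending induction. We thereby dispense with the Taylor expansion, the
interpolation inequality, the energy estimates, the auxiliary space and the bounds
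on derivatives of $\jx$ in \cite[Section~2 and Appendix~A]{CN}. The two ingredients
are known. The commutation relation is classical (see \cite{GV}), and weights are
commuted with the group for related purposes in \cite{ARR,RRR}. The integration in
time that drives the induction is used in \cite{CN} and in
\cite[Proposition~2.1]{CN2}, once the group is known to be bounded on $\X$.

Finally, as in \cite{CN}, we exploit the quadratic phase through the
pseudo-conformal symmetry, an idea of Cazenave and Weissler \cite{CW}. We apply the
symmetry to the linear group only, and work in the interaction picture, in the
manner of Segal \cite{Se}. Then \eqref{Duh} becomes a differential equation in $\X$
in the original time variable, and one contraction in a small ball proves both
theorems. The lower bound holds on the whole ball, so no estimate is needed to
propagate it.

Section~\ref{sLin} treats the linear equation and Section~\ref{sNL} the
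nonlinearity. Theorems~\ref{thmL} and~\ref{thmG} are deduced in
Section~\ref{sProof}.

\begin{notation}
Function spaces are complex valued and taken over $\R^N$ unless otherwise
indicated. The letters $\beta,\gamma,\sigma$ denote multi-indices, and
$\rho(x)=\jx^n$. We identify $\C$ with $\R^2$, so that for $z\ne0$ the differential
$F^{(p)}(z)$ is a symmetric $\R$-multilinear map $\C^p\to\C$. Condition \eqref{par}
is assumed throughout.
\end{notation}

\section{The linear Schr\"odinger equation in the weighted space}\label{sLin}

All we need about the free evolution on $\X$ is the following.

\begin{prop}\label{pLin}
The map $(t,\psi)\mapsto e^{it\Delta}\psi$ is continuous $[-1,1]\times\X\to\X$, and
$\|e^{it\Delta}\psi\|_\X\le C\|\psi\|_\X$ for $|t|\le1$.
\end{prop}

\begin{proof}
Let $\psi\in\X$ and $v(t)=e^{it\Delta}\psi$. We say that a function of $t$ is
\emph{controlled} in a space $E$ if it belongs to $C([-1,1],E)$ with norm at most
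$C\|\psi\|_\X$, where $C$ does not depend on $\psi$. By linearity, it suffices to
show that $x^\gamma D^\beta v$ is controlled in $L^{q(\beta)}$ for every
$(\gamma,\beta)\in\Lambda$.

Suppose first that $|\beta|>2m$. The Fourier transform gives
$xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$ on tempered distributions, so that
\begin{equation}\label{comm}
x^\gamma D^\beta v(t)=e^{it\Delta}(x-2it\nabla)^\gamma D^\beta\psi .
\end{equation}
Here $(x-2it\nabla)^\gamma D^\beta\psi$ is a linear combination, with coefficients
polynomial in $t$, of functions $x^{\gamma'}D^{\beta+\sigma}\psi$ with
$|\gamma'|+|\sigma|\le|\gamma|$. Their $L^2$ norms all occur in \eqref{norm}. Hence
$x^\gamma D^\beta v$ is controlled in $L^2$.

We now show, by descending induction on $|\beta|\le2m+2$, that $x^\gamma D^\beta v$
is controlled in $L^\infty$ for $|\gamma|\le n$. If $|\beta|$ is $2m+1$ or $2m+2$,
the derivatives of $x^\gamma D^\beta v$ of order at most $k$ are combinations of
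terms $x^{\gamma'}D^{\beta'}v$ with $|\gamma'|\le n$ and
$2m<|\beta'|\le 2m+2+k=J-n$. By the previous paragraph, $x^\gamma D^\beta v$ is
controlled in $H^k$, hence in $L^\infty$. If $|\beta|\le2m$, we use
\begin{equation*}
x^\gamma D^\beta v(t)=x^\gamma D^\beta\psi+i\int_0^tx^\gamma D^\beta\Delta v(s)\,ds ,
\end{equation*}
which holds at every $x$ because $v\in C(\R,H^J)$ and $J\ge 2m+2+k$. The integrand
is controlled in $L^\infty$ by the induction hypothesis, and therefore so is the
left-hand side.
\end{proof}

\section{A Lipschitz property of the nonlinearity}\label{sNL}

\begin{prop}\label{pNL}
If $v_0\in\X$ satisfies \eqref{low}, there is a ball $B\subset\X$ centered at $v_0$
such that $u\mapsto F(u)$ is a bounded Lipschitz map $B\to\X$.
\end{prop}

\begin{proof}
The function $\rho|v_0|$ is bounded above and bounded away from zero, and
$\|\rho(u-v_0)\|_{L^\infty}\le C\|u-v_0\|_\X$. So if $B$ is small enough, all the
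functions $\rho u$ with $u\in B$ take their values in one compact annulus
$A\subset\C\setminus\{0\}$. Each $F^{(p)}$ is smooth on $\C\setminus\{0\}$, hence
bounded and Lipschitz on $A$.

Fix $(\gamma,\beta)\in\Lambda$. By the chain rule, $D^\beta F(u)$ is, for $u\in B$,
a fixed linear combination of terms
\begin{equation}\label{term}
F^{(p)}(u)[D^{\beta_1}u,\dots,D^{\beta_p}u],\qquad
p\ge1,\quad\beta_1+\dots+\beta_p=\beta .
\end{equation}
(For $\beta=0$, use Euler's identity $(\alpha+1)F(u)=F'(u)[u]$.) We place a
derivative of highest order last. Since $|\beta|\le J\le4m+1$, it follows that
$|\beta_j|\le2m$ for $j<p$. The chain rule is legitimate here: mollifications of
$u$ converge in $H^J$, hence uniformly with their derivatives of order at most
$2m$, and $u$ has no zero, so each term \eqref{term} passes to the limit in
$L^2_{\mathrm{loc}}$.

Differentiating $F(sz)=s^{\alpha+1}F(z)$ with respect to $z$, we get
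$F^{(p)}(z)=s^{p-1-\alpha}F^{(p)}(sz)$ for $s>0$ and $z\neq0$. The choice
$s=\rho(x)$ yields \eqref{hom}. Thus the product of $x^\gamma$ and \eqref{term}
equals
\begin{equation}\label{key}
F^{(p)}(\rho u)\bigl[\rho D^{\beta_1}u,\dots,\rho D^{\beta_{p-1}}u,\
\rho^{-\alpha}x^\gamma D^{\beta_p}u\bigr].
\end{equation}
Regard the factors of \eqref{key} as functions of $u\in B$. The coefficient
$F^{(p)}(\rho u)$ is bounded and Lipschitz with values in $L^\infty$, by the choice
of $B$. The first $p-1$ arguments are bounded linear maps $\X\to L^\infty$. The
last one is a bounded linear map $\X\to L^{q(\beta)}$, because
$(\gamma,\beta_p)\in\Lambda$, $q(\beta_p)\ge q(\beta)$, and
$\rho^{-\alpha}\in L^2\cap L^\infty$ (recall that $n\alpha>\frac N2$). A product of
bounded Lipschitz maps is bounded and Lipschitz. Therefore
$u\mapsto x^\gamma D^\beta F(u)$ is bounded and Lipschitz $B\to L^{q(\beta)}$, and
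the result follows by summing over $\Lambda$.
\end{proof}

\section{Proofs of Theorems~\ref{thmL} and~\ref{thmG}}\label{sProof}

We obtain both theorems from a single statement. Given $b\in\R$, let $M$ denote
multiplication by $e^{i\frac{b|x|^2}4}$, which is a bounded operator on $\Sigma$.

\begin{thm}\label{thmU}
Let $\alpha>0$, $\lambda\in\C$, and let $v_0\in\X$ satisfy \eqref{low}. There are
$\delta,C>0$ with the following property. Let $b\in\R$, and let $I\ni0$ be an
interval on which $1+bt>0$ and
\begin{equation}\label{small}
\int_I\bigl[(1+bt)^{-2}+(1+bt)^{-\frac{N\alpha}2}\bigr]\,dt\le\delta .
\end{equation}
Then \eqref{Duh} with $u_0=Mv_0$ has exactly one solution
$u\in C(I,\Sigma)\cap L^\infty(I\times\R^N)$. It has the form
$u(t)=e^{it\Delta}Mw(t)$ with $w\in C^1(I,\X)$, and for $t\in I$
\begin{equation}\label{bounds}
\|w'(t)\|_\X\le C(1+bt)^{-\frac{N\alpha}2},\qquad
\|u(t)\|_{L^\infty}\le C(1+bt)^{-\frac N2}.
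\end{equation}
\end{thm}

\begin{proof}
{\bf Step 1.}\quad Construction of $w$. Set
\begin{equation*}
G(\tau,w)=i\lambda e^{-i\tau\Delta}F(e^{i\tau\Delta}w),
\end{equation*}
and let $B$ be the ball of Proposition~\ref{pNL}. By Proposition~\ref{pLin}, there
is $0<\varepsilon\le1$ such that $e^{i\tau\Delta}w\in B$ whenever
$|\tau|\le\varepsilon$ and $\|w-v_0\|_\X\le\varepsilon$. By the two propositions,
on this set $G$ is continuous with values in $\X$, bounded by some $L\ge1$, and
$L$-Lipschitz in $w$. Let $\delta=\frac\varepsilon{2L}$. None of these choices
involves $b$.

Assume \eqref{small}. Then $\tau(t)=\frac t{1+bt}=\int_0^t(1+bs)^{-2}ds$ satisfies
$|\tau(t)|\le\varepsilon$ on $I$. Consider the equation
\begin{equation}\label{ODE}
w(t)=v_0+\int_0^t(1+bs)^{-\frac{N\alpha}2}G(\tau(s),w(s))\,ds .
\end{equation}
Since $L\delta=\frac\varepsilon2\le\frac12$, its right-hand side maps the set
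$\{w\in C(I,\X);\ \sup_I\|w-v_0\|_\X\le\varepsilon\}$ into itself and is a strict
contraction for the uniform distance. The fixed point $w$ lies in $C^1(I,\X)$ and
satisfies the first bound in \eqref{bounds}.

\medskip
\noindent{\bf Step 2.}\quad Construction of $u$. We use the pseudo-conformal
identity (compare \cite[Remark~1.3]{CN2})
\begin{equation}\label{lens}
e^{it\Delta}M=P(t)e^{i\tau(t)\Delta},\qquad
P(t)f(x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}f\Bigl(\frac x{1+bt}\Bigr),
\end{equation}
between unitary operators on $L^2$. For $t\ne0$ it is checked on $L^1\cap L^2$ by
inserting
\begin{equation*}
\frac{|x-y|^2}t+b|y|^2=\frac{b|x|^2}{1+bt}+\frac1{\tau(t)}\Bigl|\frac x{1+bt}-y\Bigr|^2
\end{equation*}
in the formula
$e^{it\Delta}f(x)=(4\pi it)^{-\frac N2}\int e^{i\frac{|x-y|^2}{4t}}f(y)\,dy$.
Now define
\begin{equation*}
u(t)=e^{it\Delta}Mw(t)=P(t)v(t),\qquad\text{where }v(t)=e^{i\tau(t)\Delta}w(t)\in B.
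\end{equation*}
The first expression shows that $u\in C(I,\Sigma)$, since $(e^{it\Delta})_{t\in\R}$
is a strongly continuous group on $\Sigma$ by the commutation relation
\eqref{comm}. The second one gives the $L^\infty$ bound in \eqref{bounds}. In
particular $u$ is bounded, as $(1+bt)^{-1}=1-b\tau(t)\le1+|b|$. Since
$F(P(s)f)=(1+bs)^{-\frac{N\alpha}2}P(s)F(f)$, and
$e^{-is\Delta}P(s)=Me^{-i\tau(s)\Delta}$ by \eqref{lens}, we have
\begin{equation*}
i\lambda e^{-is\Delta}F(u(s))=(1+bs)^{-\frac{N\alpha}2}MG(\tau(s),w(s)).
\end{equation*}
Thus applying $e^{it\Delta}M$ to \eqref{ODE} gives \eqref{Duh}.

\medskip
\noindent{\bf Step 3.}\quad Uniqueness. The function $F$ is Lipschitz on bounded
subsets of $\C$. So two bounded solutions $u_1,u_2\in C(I,L^2)$ satisfy
$\|(u_1-u_2)(t)\|_{L^2}\le K\,|\int_0^t\|(u_1-u_2)(s)\|_{L^2}\,ds|$ for some $K$,
and they coincide by Gronwall's lemma.
\end{proof}

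\begin{proof}[Proof of Theorem~\ref{thmL}]
Apply Theorem~\ref{thmU} with $v_0=u_0$, $b=0$ and $I=[-T,T]$, where
$T=\min\{\frac\delta4,1\}$. The solution $u(t)=e^{it\Delta}w(t)$ belongs to
$C(I,\X)$ by Proposition~\ref{pLin}. It is the only one in this class because
$\X\hookrightarrow\Sigma\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
For $I=[0,\infty)$ and $b>0$, the integral in \eqref{small} equals
$\frac{N\alpha}{(N\alpha-2)b}$, which is at most $\delta$ for large $b$.
Theorem~\ref{thmU} then gives existence, uniqueness and the $L^\infty$ decay. By
\eqref{bounds}, $w'$ is integrable on $[0,\infty)$, so there is $w^+\in\X$ with
$\|w(t)-w^+\|_\X=O(t^{1-\frac{N\alpha}2})$ as $t\to\infty$. Consequently
$e^{-it\Delta}u(t)=Mw(t)$ converges to $u^+=Mw^+$ in $\Sigma$, at the same rate.
\end{proof}

\begin{rem}
The proof shows that $t\mapsto v(t)=P(t)^{-1}u(t)$ is continuous $I\to\X$. Two
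supplementary statements in the arXiv version of \cite{CN} (the last sentence of
Theorem~4.1, and Remark~4.5) assert this continuity after removing only the phase
from $u$. For $b\ne0$ the dilation must be removed as well. Indeed, let
$v_0=\jx^{-n}e^{i\jx^{1/2}}$. Then $|D^\beta v_0|\le C\jx^{-n-\frac{|\beta|}2}$, so
$v_0\in\X$ because $2m>N$. On the other hand,
$\|\rho\,(\theta^{-\frac N2}v_0(\cdot/\theta)-v_0)\|_{L^\infty}\ge1$ for every
positive $\theta\ne1$, since the difference of the two phases is unbounded. This
has no effect on Theorems~\ref{thmL} and~\ref{thmG}.
\end{rem}

\end{document}
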